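\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of regularity for the De Gregorio model]{A short proof of Chen's regularity theorem for the De Gregorio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Chen proved that the De Gregorio model $\om_t+u\om_x=u_x\om$ on the circle is globally well-posed for odd $H^1$ data that have one sign on a half period, vanish at least linearly at the origin, and satisfy an integral condition at their zeros. His proof is computer-assisted. We give a short elementary proof under the same hypotheses. The main step is a linear differential inequality for $\int|\om||\sin x|^{\e-2}dx$, which follows from integration by parts for the harmonic extension of the velocity. It bounds $u_x(0,t)$ by a single exponential in $t$. We also give short proofs of Chen's one-point blowup criterion and of his blowup theorem for $C^\alpha$ data.
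\end{abstract}

\maketitle

\section{Introduction}

The equation $\om_t=\om H\om$, with $H$ the Hilbert transform, was introduced by Constantin, Lax and Majda \cite{CLM} as a model of vortex stretching in the 3D Euler equations. Its smooth solutions can blow up. Restoring the advection term leads to the model of De Gregorio \cite{DG},
\begin{equation}\label{eq:DG}
\om_t+u\om_x=u_x\om,\qquad u_x=H\om .
\end{equation}
On the circle, smooth solutions of \eqref{eq:DG} are conjectured to be global \cite{OSW,EJ}. This was proved near the sinusoidal ground states by Jia--Stewart--\v Sver\'ak \cite{JSS}, and for data of one sign by Lei--Liu--Ren \cite{LLR}. On the line, Elgindi--Jeong \cite{EJ} found blowup from H\"older data, and Chen--Hou--Huang \cite{CHH} found blowup from smooth odd data with one sign on $\R_+$. Chen \cite{Chen} showed that the second scenario has no smooth counterpart on the circle. The purpose of this paper is to prove his theorem in a simple way.

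\subsection{Main results}
Let $S^1=\R/\pi\mathbb Z$ and $I=(0,\pi/2)$, and normalize $u$ to have mean zero. Set
\[
X=\{f:S^1\to\R \ :\ f\text{ is odd and }f\le0\text{ on }I\},\qquad
A(f)=\int_I\frac{f_x^2}{|f|}\sin 2x\,dx .
\]
The integrand is taken to be zero where $f=0$.

The only result about \eqref{eq:DG} that we use without proof is local existence \cite[Section 3]{OSW}: \emph{for $\om_0\in H^1(S^1)$ with mean zero, there is a unique solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$, where $T>0$ depends only on an upper bound for $\|\om_{0,x}\|_{L^2}$.} We write $T_*$ for the maximal time of existence, and
\[
U(t)=\int_0^t u_x(0,\tau)\,d\tau .
\]

The next three theorems are those of \cite{Chen}, with some improvements. The main one is Theorem \ref{thm:GWP}. Theorem \ref{thm:crit} is a step in its proof.

\begin{thm}\label{thm:crit}
Let $\om_0\in X\cap H^1$ with $A(\om_0)<\infty$. A finite time $T\le T_*$ equals $T_*$ if and only if $U(T)=\infty$. Moreover, for $t<T_*$,
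\begin{equation}\label{eq:Linf}
\|\om(t)\|_{L^\infty}\le\exp\big(Ke^{C(t+U(t))}\big),
\end{equation}
where $C$ is absolute and $K$ depends only on $A(\om_0)$, $H\om_0(0)$ and $H\om_0(\pi/2)$.
\end{thm}

\begin{thm}\label{thm:GWP}
Let $\om_0\in X\cap H^1$ with $A(\om_0)<\infty$ and $m=\sup_I|\om_0|/\sin x<\infty$. Then $T_*=\infty$, and
\begin{equation}\label{eq:gen}
\max\big(|u_x(0,t)|,\ \pi^{-1}\|\om(t)\|_{L^1}\big)\le 3m\,e^{3mt}.
\end{equation}
In addition, the following hold for $0<\alpha<1$.
\begin{enumerate}
\item[(a)] If $\om_0\in C^{1,\alpha}$, the solution stays in $C^{1,\alpha}$.
\item[(b)] If $\om_0\in C^1$, the solution stays in $\bigcap_{\beta<1}C^\beta$ and is unique in that class.
\item[(c)] If $Q_0=\frac2\pi\int_I|\om_0|(\sin x)^{-2}dx$ is finite, for instance if $\om_0\in C^{1,\alpha}$ and $\om_{0,x}(0)=0$, then, with $C,K$ as in \eqref{eq:Linf},
\[
\max\big(|u_x(0,t)|,\ \pi^{-1}\|\om(t)\|_{L^1}\big)\le Q_0,\qquad
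\|\om(t)\|_{L^\infty}\le\exp\big(Ke^{C(1+Q_0)t}\big).
\]
\end{enumerate}
\end{thm}

The condition $m<\infty$ says that $\om_0/x\in L^\infty$. Both it and $\om_0\in H^1$ are automatic for $\om_0\in X\cap C^1$.

In case (c), the two bounds in \cite[Theorem 2]{Chen} are respectively exponential and triple exponential in $qt$, where $q=\int_I|\om_0|\cot^2x\,dx$. They follow from (c), since $\pi Q_0=2q+\|\om_0\|_{L^1}$ and $t\le e^{qt}/q$. For general data, \eqref{eq:gen} replaces a bound in \cite{Chen} whose number of iterated exponentials grows with $t$.

\begin{thm}\label{thm:blow}
Let $\om_0\in X\cap H^1$ satisfy $|\om_0(x)|\ge cx^\beta$ on $(0,x_0)$ for some $c>0$, $\beta<1$ and $x_0\in I$. Then $T_*<\infty$. In particular, for all $0<\alpha<1$ and $s<3/2$, there is $\om_0\in X\cap C^\alpha\cap H^s\cap C^\infty(S^1\setminus\{0\})$ with $A(\om_0)<\infty$ for which $T_*<\infty$ and $U(T_*)=\infty$.
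\end{thm}

\subsection{Connections with earlier proofs}
To bound $U$, Chen studies $\int_I|\om|\cot^{2-\e}x\,dx$ for small $\e$. Its time derivative is a quadratic form, whose kernel he symmetrizes, modifies, and shows to be positive definite. The last step uses the Fourier transform, interval arithmetic at $\e=0$, and a perturbation argument. Since the weight is too small near $\pi/2$ to control $u_x(0)$, he couples this estimate with a damping term in the equation for $\|\om\|_{L^1}$. The result is a Riccati inequality, which is closed by a bootstrap.

The closest later work is by Hou--Qin--Song \cite[Theorem 1.4]{HQS}, who allow any coefficient $\ge1/2$ in front of the advection term. They too bound $U$ through a nearly critical moment, a positive Fourier multiplier and a correction by the $L^1$ norm. In place of $A(\om_0)<\infty$, they assume that $H\om_0\le0$ at the zeros of $\om_0$ in $I$. Their theorem does not contain Theorem \ref{thm:GWP}: if $\om_0=-f^2$ on $I$ with $0\ne f\in C_c^\infty(I)$, then $A(\om_0)<\infty$, but $H\om_0>0$ at the zeros near the origin.

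We keep Chen's idea of a nearly critical weight. What is new is the weight $(\sin x)^{\e-2}$ and its treatment in Section \ref{sec:adv}. This removes the kernel and multiplier analysis, the computer assistance, the $L^1$ correction and the bootstrap.

Section \ref{sec:crit} is a shortened form of Chen's proof of Theorem \ref{thm:crit}. The functional $A$, its cancellation, the logarithmic velocity bound and the damping at $\pi/2$ are his, and the evolution law for $\om_x^2/\om$ comes from \cite{LLR}. Section \ref{sec:blow} replaces the stability analysis of an approximate profile in \cite{Chen} by a moment of $1/|\om|$. This mechanism appears in \cite[Theorem 1.1]{HQS} for advection coefficients in $(0,1)$, and we use a localized version of it.

\subsection*{Organization of the paper}
Section \ref{sec:idea} explains the argument and records the basic formulas. Theorem \ref{thm:crit} is proved in Section \ref{sec:crit}, the key inequality in Section \ref{sec:adv}, and Theorems \ref{thm:GWP} and \ref{thm:blow} in Sections \ref{sec:GWP} and \ref{sec:blow}. Section \ref{sec:end} comments on the hypotheses. The Appendix contains two routine continuation arguments.

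\section{Main ideas and basic formulas}\label{sec:idea}

From now on $w=-\om$. Integrals without limits are over $I$, and $\les$ hides an absolute constant.

\subsection{Outline of the proof}
By Theorem \ref{thm:crit}, it is enough to bound $U$. For $0<\e\le1$ let
\[
Q_\e(t)=\frac2\pi\int w(x,t)(\sin x)^{\e-2}dx .
\]
We will show that
\[
U'\le Q_\e,\qquad Q_\e(0)\le m/\e,\qquad Q_\e'\le\e\,U'Q_\e .
\]
The first two inequalities are immediate. Together, the three give $U'\le m\e^{-1}e^{\e U}$ for every $\e$. Optimizing the exponent, as in Yudovich's argument for the 2D Euler equations \cite{Yu}, gives $U'\le3m(1+U)$.

For the third inequality we extend $u$ harmonically to $y>0$. Then $u_x$ and $\om$ are the two partial derivatives of one function, so the nonlocal quadratic form $Q_\e'$ becomes local. After one subtraction it is monotone in $y$, by a computation of the type that proves the classical Rellich identity.

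\subsection{The velocity and the flow map}
We have $Hf(x)=\frac1\pi\,\mathrm{p.v.}\int_{S^1}f(z)\cot(x-z)\,dz$. For odd $f\in H^1$ this gives
\begin{equation}\label{eq:Hend}
Hf(0)=-\frac2\pi\int f\cot z\,dz,\qquad Hf(\pi/2)=\frac2\pi\int f\tan z\,dz .
\end{equation}
Let $\om_0\in X\cap H^1$. By uniqueness $\om$ and $u$ are odd, so they vanish at $0$ and $\pi/2$. Integrating $u_x=H\om$, we get for $x\in I$
\begin{equation}\label{eq:u}
u(x)=\frac1\pi\int w(z)\log\Big|\frac{\sin(x+z)}{\sin(x-z)}\Big|dz
=\frac1\pi\int w(z)\log\Big|\frac{r+1}{r-1}\Big|dz,\qquad r=\frac{\tan z}{\tan x}.
\end{equation}

The flow $\Phi(\cdot,t)$ of $u$ is a $C^1$ diffeomorphism fixing $0$ and $\pi/2$. Solving \eqref{eq:DG} along it gives
\begin{equation}\label{eq:flow}
w(\Phi,t)=w_0\,\Phi_x,\qquad \Phi_x=\exp\int_0^tu_x(\Phi,\tau)\,d\tau .
\end{equation}
Hence $w\ge0$ on $I$, and then $u\ge0$ on $I$ by \eqref{eq:u}. Differentiating \eqref{eq:flow} in $x$, we obtain
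\begin{equation}\label{eq:flow2}
w_x(\Phi,t)=w_{0,x}+w_0\int_0^tu_{xx}(\Phi,\tau)\,\Phi_x\,d\tau ,
\end{equation}
where the integrand is continuous in $\tau$ with values in $L^2$.

On compact subintervals of $[0,T_*)$, the functions $\Phi_x$, $\sin\Phi/\sin x$ and $\cos\Phi/\cos x$ lie between positive constants, and $u/\sin2x$ is bounded. Let $\phi$ be a product of real powers of $\sin x$ and $\cos x$, with $w_0\phi\in L^1(I)$. These bounds allow us to differentiate $\int w\phi\,dx=\int w_0\Phi_x^2\,\phi(\Phi)\,dx$ under the integral sign. So this quantity is $C^1$ in $t$, and
\begin{equation}\label{eq:mom}
\frac d{dt}\int w\phi\,dx=\int w\,(2u_x\phi+u\phi')\,dx .
\end{equation}

\section{One-point blowup criterion}\label{sec:crit}

Assume the hypotheses of Theorem \ref{thm:crit}. Write $A=A(\om(t))$ and
\[
a=u_x(0)=\frac2\pi\int w\cot x\,dx,\qquad b=-u_x(\pi/2)=\frac2\pi\int w\tan x\,dx,\qquad S=a+b .
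\]
Since $S=\frac4\pi\int w/\sin2x\,dx$ and $w_x=0$ a.e.\ on $\{w=0\}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:AS}
\|w\|_{L^\infty}\le\int|w_x|\,dx\le\sqrt{AS}.
\end{equation}
We therefore estimate $A$ and $S$.

\subsection{Estimate of the velocity}

\begin{lem}
For $x\in I$,
\begin{align}
u\cot x&\les(1+a)\log(e+\|w\|_{L^\infty}),\label{eq:u0}\\
u\tan x&\le\frac2\pi\int_0^xw\tan z\,dz+C\|w\|_{L^\infty}.\label{eq:u1}
\end{align}
\end{lem}

\begin{proof}
Let $\kappa(r)=r\log|\frac{r+1}{r-1}|-2\cdot\mathbf 1_{r>1}$. Since $\cot x=r\cot z$, formula \eqref{eq:u} reads
\[
u\cot x=\frac2\pi\int_x^{\pi/2}w\cot z\,dz+\frac1\pi\int\kappa(r)\,w\cot z\,dz .
\]
The function $\kappa$ is $O(r^2)$ at $0$, is $O(r^{-2})$ at $\infty$, and has a logarithmic singularity at $1$. Thus $\|\kappa\|_{L^p(dr/r)}\les p$ for $p\ge1$. Also $\cot z\,dz=\cos^2z\,dr/r\le dr/r$. H\"older's inequality for the measure $\cot z\,dz$ now gives
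\[
u\cot x\le\frac2\pi\int_x^{\pi/2}w\cot z\,dz+Cp\,a^{1-1/p}\|w\|_{L^\infty}^{1/p}.
\]
For \eqref{eq:u0}, take $p=\log(e+\|w\|_{L^\infty})$. For \eqref{eq:u1}, take $p=1$ and apply the reflection $(x,z)\mapsto(\frac\pi2-x,\frac\pi2-z)$, which preserves the kernel in \eqref{eq:u}.
\end{proof}

\subsection{Estimate of $A$}
On $I\cap\{w_0>0\}$ put $h=w_x(\Phi,t)/\sqrt{w_0}$, and put $h=0$ elsewhere. By \eqref{eq:flow}, $A=\int h^2\sin2\Phi\,dx$. By \eqref{eq:flow2} and $A(\om_0)<\infty$, the function $h$ is $C^1$ in $t$ with values in $L^2(I,\sin2x\,dx)$, and $h_t=\sqrt{w_0}\,u_{xx}(\Phi,t)\Phi_x$. Differentiating and changing variables back, we find
\[
A'=2\int w_xu_{xx}\sin2x\,dx+\int u\,(\cot x-\tan x)\frac{w_x^2}{w}\sin2x\,dx .
\]

The first integral vanishes. Indeed, $w_x-iu_{xx}=w_x+iHw_x$ contains only the modes $e^{2ikx}$ with $k\ge1$. Its square contains only those with $k\ge2$, and so is orthogonal to $\sin2x$ on $S^1$. The claim follows by taking imaginary parts, since $w_xu_{xx}\sin2x$ is even. As $u\ge0$, we conclude from \eqref{eq:u0} that
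\begin{equation}\label{eq:A}
A'\le C(1+a)\,A\log(e+\|w\|_{L^\infty}).
\end{equation}

\subsection{Estimate of $S$}
Evaluate Cotlar's identity $2H(\om H\om)=(H\om)^2-\om^2$ at $0$ and $\pi/2$. By \eqref{eq:Hend},
\[
\frac4\pi\int wu_x\cot x\,dx=a^2,\qquad\frac4\pi\int wu_x\tan x\,dx=-b^2 .
\]
We use \eqref{eq:mom} with $\phi=\cot x+\tan x=(\sin x\cos x)^{-1}$, for which $\phi'\le\tan^2x$. With $B(x)=\frac2\pi\int_0^xw\tan z\,dz$, the bound \eqref{eq:u1} gives
\[
S'\le a^2-b^2+\int B_x\,(B+C\|w\|_{L^\infty})\,dx=a^2-\tfrac12b^2+Cb\|w\|_{L^\infty}.
\]
Inserting $b=S-a$, $0\le a\le S$ and \eqref{eq:AS}, we obtain, for an absolute constant $C_1\ge1$,
\begin{equation}\label{eq:S}
S'\le\tfrac32aS-\tfrac12S^2+C_1S\sqrt{AS}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:crit}}
Let $E=\max(e,\,4C_1^2A,\,S)$, so that $\|w\|_{L^\infty}\le E$ by \eqref{eq:AS}. The function $E$ is locally Lipschitz, and at almost every time its derivative is that of an entry attaining the maximum. If $E=S$, then \eqref{eq:S} gives $S'\le\frac32aS$. If $E=4C_1^2A$, we use \eqref{eq:A}. In all cases
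\[
E'\le C(1+a)E\log E ,
\]
and integration yields \eqref{eq:Linf} with $K=\log E(0)$.

If $U(T)<\infty$, then $\om$ is bounded on $[0,T)$, so $T<T_*$ by Lemma \ref{lem:BKM}. Conversely, if $T<T_*$, then $U(T)<\infty$ because $a\les\|\om\|_{H^1}$. \qed

\section{Stabilizing effect of the advection and the harmonic extension}\label{sec:adv}

The following inequality is the main step of the paper.

\begin{lem}\label{lem:key}
Let $\om_0\in X\cap H^1$ with $m<\infty$. For $0<\e\le1$ and $t<T_*$,
\[
Q_\e'(t)\le\e\,u_x(0,t)\,Q_\e(t).
\]
\end{lem}

\subsection{Two inequalities in one variable}
Set
\[
\theta=(\sin x)^\e,\qquad Lf=2\theta f'+\theta'\,(f-f(0)).
\]
Note that $\theta'=\e\,\theta\cot x$ is nonnegative and integrable on $I$, and that $\theta(0)=\theta'(\pi/2)=0$.

\begin{lem}\label{lem:1D}
Let $f$ be smooth and even on $[-\pi/2,\pi/2]$.
\begin{enumerate}
\item[(i)] If $f(\pi/2)=0$ and $f$ does not change sign, then $\int f\,Lf\,dx\le0$.
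\item[(ii)] We always have $\int(f''+2\cot x\,f')\,Lf\,dx\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $fLf=(\theta f^2)'-\theta'f(0)f$. The first term has integral zero, and $\theta'f(0)f\ge0$.

(ii) Let $g=f-f(0)$. Since $g=O(x^2)$ and $g'=O(x)$, no boundary terms arise at $0$. Integrating by parts in the two terms that contain $g''$, we find
\[
\int(g''+2\cot x\,g')(2\theta g'+\theta'g)\,dx
=g'(\tfrac\pi2)^2+(4-2\e)\int\theta\cot x\,(g')^2dx+\int\mu\,gg'\,dx,
\]
where
\[
\mu=2\theta'\cot x-\theta''=\e\,(\sin x)^{\e-2}\big(1+(2-\e)\cos^2x\big).
\]
The function $\mu$ is positive and decreasing on $I$. Hence
\[
2\int\mu\,gg'\,dx=\mu(\tfrac\pi2)\,g(\tfrac\pi2)^2-\int\mu'g^2\,dx\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
Fix $t$. By \eqref{eq:flow}, $0\le w\le m_1\sin x$ on $I$ for some finite $m_1$. Write $w=\sum_{k\ge1}c_k\sin2kx$. Since $w\in H^1$, the sum $m_2=\sum|c_k|$ is finite. Define the harmonic extension $\psi$ of $u$, and its quotient $v$, by
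\[
\psi(x,y)=\sum_{k\ge1}\frac{c_k}{2k}e^{-2ky}\sin2kx,\qquad v=\frac{\psi}{\sin x}.
\]
The function $\psi$ is $C^1$ up to $y=0$, where $\psi_x=u_x$ and $-\psi_y=w$. For $y>0$, the function $v$ is smooth, is even in $x$, and vanishes at $x=\pi/2$. It tends to zero with all its derivatives as $y\to\infty$. The equation $\Delta\psi=0$ becomes
\begin{equation}\label{eq:v}
-v_{yy}=v_{xx}+2\cot x\,v_x-v .
\end{equation}
The maximum principle in $I\times(0,\infty)$ gives $0\le-\psi_y\le m_1e^{-y}\sin x$. Therefore $-m_1\le v_y\le0$, and so $v\ge0$.

Let $L$ act in the variable $x$, and for $y>0$ put
\[
J(y)=-\int v_y\,Lv\,dx .
\]
By \eqref{eq:v},
\[
J'(y)=\int(v_{xx}+2\cot x\,v_x)\,Lv\,dx-\int v\,Lv\,dx-\int v_y\,Lv_y\,dx .
\]
Lemma \ref{lem:1D}(ii) applies to the first integral, and Lemma \ref{lem:1D}(i) to the other two. Thus $J'\ge0$. Since $J(\infty)=0$, we conclude that $J\le0$.

Now let $y\to0$. From $|\psi_x|\le m_2$ we get $|v|+|v_x|\sin x\les m_2$. So $|v_yLv|\les m_1m_2(\sin x)^{\e-1}$, which is integrable. Moreover $v(0,y)=\psi_x(0,y)\to u_x(0)$. Dominated convergence gives, with $v=u/\sin x$,
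\[
\int\frac{w}{\sin x}\,(2\theta v_x+\theta'v)\,dx\le u_x(0)\int\frac{w\,\theta'}{\sin x}\,dx .
\]
For $\phi=(\sin x)^{\e-2}$ we have
\[
\frac{2\theta v_x+\theta'v}{\sin x}=2u_x\phi+u\phi',\qquad\frac{\theta'}{\sin x}=\e\,\phi\cos x\le\e\,\phi .
\]
The lemma now follows from \eqref{eq:mom}. \qed

\section{Global well-posedness}\label{sec:GWP}

We prove Theorem \ref{thm:GWP}.

\subsection{General case}
Let $0<\e\le1$. On $I$ we have $\max(1,\cot x)\le(\sin x)^{\e-2}$ and $\sin x\ge2x/\pi$. Hence
\[
\max\big(u_x(0,t),\ \pi^{-1}\|\om(t)\|_{L^1}\big)\le Q_\e(t),\qquad
Q_\e(0)\le\frac{2m}\pi\int\Big(\frac{2x}\pi\Big)^{\e-1}dx=\frac m\e .
\]
By Lemma \ref{lem:key} and Gronwall's inequality,
\begin{equation}\label{eq:final}
\max\big(u_x(0,t),\ \pi^{-1}\|\om(t)\|_{L^1}\big)\le Q_\e(0)\,e^{\e U(t)}\le\frac m\e\,e^{\e U(t)} .
\end{equation}
This holds for all $t<T_*$ and all $\e\in(0,1]$. At each time we may therefore choose $\e=1/(1+U(t))$, which makes the right side at most $3m(1+U(t))$. In particular $U'\le3m(1+U)$, so
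\[
1+U(t)\le e^{3mt}.
\]
This proves \eqref{eq:gen}, and Theorem \ref{thm:crit} gives $T_*=\infty$. Parts (a) and (b) follow from Lemma \ref{lem:Holder}.

\subsection{The case $Q_0<\infty$}
Since $Q_\e(0)\le Q_0$, letting $\e\to0$ in the first inequality of \eqref{eq:final} gives the first bound in (c). Then $U(t)\le Q_0t$, and the second bound follows from \eqref{eq:Linf}. \qed

\section{Finite time blowup for $C^\alpha\cap H^s$ data}\label{sec:blow}

We prove Theorem \ref{thm:blow}. Let $\gamma=(1-\beta)/2$ and
\[
M(t)=\int_0^{x_0}\frac{\cot^\gamma\Phi(x,t)}{w_0(x)}\,dx=\int_0^{\Phi(x_0,t)}\frac{\cot^\gamma z}{w(z,t)}\,dz,\qquad N(t)=\int w\sin2z\,dz .
\]
The two expressions for $M$ agree by \eqref{eq:flow}, and they are finite because $\beta+\gamma<1$. The kernel in \eqref{eq:u} satisfies
\[
\log\Big|\frac{r+1}{r-1}\Big|\ge2\min(r,r^{-1})\ge\tfrac12\sin2x\sin2z .
\]
So $u\ge\frac1{2\pi}N\sin2x$ on $I$, and
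\[
\partial_t\cot^\gamma\Phi=-2\gamma\,\frac{u(\Phi,t)}{\sin2\Phi}\cot^\gamma\Phi\le-\frac\gamma\pi N\cot^\gamma\Phi .
\]
Since $\Phi(x_0,t)\ge x_0$, the Cauchy--Schwarz inequality gives
\[
M'\le-\frac\gamma\pi MN\le-\frac\gamma\pi\Big(\int_0^{x_0}(\cot^\gamma z\,\sin2z)^{1/2}dz\Big)^2 .
\]
The right side is a negative constant, while $M\ge0$. Hence $T_*<\infty$.

For the second statement, choose $\max(\frac12,\alpha,s-\frac12)<\beta<1$. Let $\om_0=-(\sin x)^\beta\cos x$ on $[0,\pi]$, extended with period $\pi$. This function lies in $X$ and is smooth away from $0$. Near $0$ it is a smooth multiple of $\operatorname{sgn}(x)|x|^\beta$, so it belongs to $C^\beta$ and to $H^\sigma$ for all $\sigma<\beta+\frac12$. The integrand of $A(\om_0)$ is $O(x^{\beta-1})$ on $I$, so $A(\om_0)<\infty$. The first statement gives $T_*<\infty$, and Theorem \ref{thm:crit} gives $U(T_*)=\infty$. By Lemma \ref{lem:BKM}, $\|\om(t)\|_{L^\infty}$ is also unbounded as $t\to T_*$. \qed

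\section{Concluding remarks}\label{sec:end}

The hypothesis $A(\om_0)<\infty$ enters the proof of Theorem \ref{thm:GWP} only through Theorem \ref{thm:crit}. The bound \eqref{eq:gen} holds on $[0,T_*)$ without it. On the other hand, our proof of Lemma \ref{lem:key} uses the sign of $\om$, whereas Chen's inequality for his quadratic form needs only oddness. The argument does not address the regularity conjecture for data outside $X$.

\appendix

\section{Continuation and H\"older regularity}

Both lemmas are standard, and we include proofs for completeness. In both, $\om_0\in X\cap H^1$. The first is a criterion of Beale--Kato--Majda type \cite{BKM}.

\begin{lem}\label{lem:BKM}
If $T\le T_*$ is finite and $\sup_{t<T}\|\om(t)\|_{L^\infty}<\infty$, then $T<T_*$.
\end{lem}

\begin{proof}
Let $Y=e+\|w_x\|_{L^2}^2=e+\int_{S^1}w_x(\Phi,t)^2\Phi_x\,dx$. By \eqref{eq:flow} and \eqref{eq:flow2},
\[
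Y'=\int_{S^1}(u_xw_x^2+2ww_xu_{xx})\,dx\les(\|u_x\|_{L^\infty}+\|w\|_{L^\infty})\,Y .
\]
Split the integral defining $H\om$ at $|x-z|=1/Y$, and use $|\om(x)-\om(z)|\le(Y|x-z|)^{1/2}$ on the inner part. This gives $\|u_x\|_{L^\infty}\les1+\|w\|_{L^\infty}\log Y$. So $(\log\log Y)'$ is bounded above on $[0,T)$, and $Y$ is bounded there. Local existence then extends the solution past $T$.
\end{proof}

\begin{lem}\label{lem:Holder}
Let $T<T_*$, $k\in\{0,1\}$ and $0<\alpha<1$. If $\om_0\in C^{k,\alpha}$, then $\om\in L^\infty([0,T];C^{k,\alpha})$, and $\om$ is the only solution in $L^\infty([0,T];C^\alpha)$ with initial value $\om_0$.
\end{lem}

\begin{proof}
We use Privalov's theorem that $H$ is bounded on $C^{k,\alpha}(S^1)$, and the product estimate
\[
\|fg\|_{C^{k,\alpha}}\le C_\alpha\big(\|f\|_{L^\infty}\|g\|_{C^{k,\alpha}}+\|g\|_{L^\infty}\|f\|_{C^{k,\alpha}}\big).
\]
With $\Phi=\Phi(\cdot,t)$, put $\Omega=\om\circ\Phi$ and $H_tf=(H(f\circ\Phi^{-1}))\circ\Phi$. Then, pointwise in $x$,
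\[
\Omega(t)=\om_0+\int_0^t\Omega\,H_\tau\Omega\,d\tau .
\]
We regard the operators $H_t$ as given.

Let $k=0$. Since $\Phi^{\pm1}$ are uniformly Lipschitz on $[0,T]$, the $H_t$ are uniformly bounded on each $C^\beta$, $0<\beta<1$. Picard iteration solves the integral equation in $C^\alpha$ for a time depending only on the norm of the data. This solution equals $\Omega$, by uniqueness in $C^{\min(\alpha,1/2)}$. Both $\Omega$ and $H_t\Omega=u_x\circ\Phi$ are bounded on $[0,T]$, so $\|\Omega H_t\Omega\|_{C^\alpha}\le C_T\|\Omega\|_{C^\alpha}$. Gronwall's inequality continues the $C^\alpha$ bound to $[0,T]$.

If $k=1$, the previous case bounds $u_x$ in $C^\alpha$, and hence $\Phi^{\pm1}$ in $C^{1,\alpha}$. The same argument then applies in $C^{1,\alpha}$.

Finally, let $\tilde\om\in L^\infty([0,T];C^\alpha)$ be another solution, with velocity $\tilde u$. The difference $d=\tilde\om-\om$ satisfies
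\[
d_t+\tilde u\,d_x=\tilde u_x\,d+\om\,Hd-(\tilde u-u)\,\om_x .
\]
Here $\tilde u$ is Lipschitz. The right side is at most $C_T\|d\|_{L^2}$ in $L^2$, because $\|\tilde u-u\|_{L^\infty}\les\|d\|_{L^2}$. Integrating along the flow of $\tilde u$ and applying Gronwall's inequality gives $d=0$.
\end{proof}

\end{document}
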